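\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}
\newtheorem{conclusion}[theorem]{Conclusion}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{context}[theorem]{Context}

\newcommand{\tp}{\operatorname{tp}}
\newcommand{\gC}{{\mathfrak C}}
\newcommand{\bF}{{\mathbf F}}
\newcommand{\lgt}{\ell g}
\newcommand{\stars}{\medskip\centerline{$*\qquad*\qquad*$}\medskip}

\begin{document}

\title{A short proof of the generic pair theorem for dependent theories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Shelah proved that a dependent first order theory $T$ has a generic pair
of models in every measurable cardinal above $|T|$. We give a short
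self-contained proof, for which weak compactness suffices. It needs no
decomposition of types, no non-splitting extensions and no indiscernible
sequences. Dependence is used once, to bound the size of a finite
configuration inside the smaller model.
\end{abstract}

\maketitle
\setcounter{section}{-1}

\centerline{Annotated Content}
\medskip

\noindent \S0\quad Introduction
\medskip

\noindent \S1\quad Cubes and interpolation
\begin{quote}
[A type over $M$ can be recovered, on any small part of $M$, from a tuple
in $M$ of fixed length. The tree property turns this into an interpolation
property.]
\end{quote}

\noindent \S2\quad Conjugacy
\begin{quote}
[Interpolation and compactness show that conjugacy over $M$ passes to limits
of suitable chains, and that there are few conjugacy classes.]
\end{quote}

\noindent \S3\quad The generic pair
\begin{quote}
[A back and forth argument finishes the proof.]
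\end{quote}

\noindent \S4\quad Good triples
\begin{quote}
[We check that Shelah's abstract hypothesis can replace weak compactness.
This is not needed for measurable cardinals.]
\end{quote}

\section{Introduction}

A complete first order theory $T$ is \emph{dependent} if for every formula
$\varphi(x,y)$ there is a finite bound on the number $k$ of tuples
$e_0,\dots,e_{k-1}$ that $\varphi$ can shatter. Here shattering means that
every subset of $\{0,\dots,k-1\}$ has the form
$\{i:\ \models\varphi(e_i,d)\}$ for some $d$.

By a \emph{chain} we mean a continuous $\prec$-increasing sequence of models
of $T$ of a fixed cardinality $\lambda$. Suppose that
$\lambda=\lambda^{<\lambda}>|T|$ and $2^\lambda=\lambda^+$, and write the
saturated model of cardinality $\lambda^+$ as the union of a chain
$\langle M_\alpha:\alpha<\lambda^+\rangle$. The structure half of the generic
pair conjecture asserts that, for dependent $T$, the pairs
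$(M_\delta,M_\alpha)$ are all isomorphic when $\alpha<\delta$ have cofinality
$\lambda$ and lie in a suitable club (closed unbounded set). The other half,
about independent theories, is the subject of \cite{Sh877,Sh906}.

The main theorem of Shelah's paper \cite[4.20, 4.21]{Sh900} is the structure
half for measurable $\lambda$, together with a version that does not assume
$2^\lambda=\lambda^+$. The following statement contains both.

\begin{theorem}\label{main}
\underline{The Generic Pair Theorem}
Let $T$ be dependent and let $\lambda>|T|$ be measurable, or just weakly
compact. There are a pair of models $(N_*,M_*)$ and a function $\bF$, taking
each chain $\langle M_\alpha:\alpha\le\beta\rangle$ with $\beta<\lambda^+$ to
a saturated elementary extension of $M_\beta$ of cardinality $\lambda$, with
the following property.

Let $\langle M_\alpha:\alpha<\lambda^+\rangle$ be a chain, and assume one of:
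\begin{enumerate}
\item[(a)] its union is $\lambda^+$-saturated;
\item[(b)] for unboundedly many $\beta<\lambda^+$, the model
$\bF(\langle M_\alpha:\alpha\le\beta\rangle)$ embeds elementarily into the
union over $M_\beta$.
\end{enumerate}
Then there is a club $C\subseteq\lambda^+$ such that for every $\delta\in C$
of cofinality $\lambda$, the model $M_\delta$ is saturated, and
$(M_\delta,M_\alpha)\cong(N_*,M_*)$ whenever $\alpha<\delta$ and $M_\alpha$
is saturated.
\end{theorem}

\stars

The proof in \cite{Sh900} first decomposes a type into a non-splitting part
and a tree-like part. A normal ultrafilter then improves this to a strict
decomposition, which is an indiscernible sequence of such pairs. The
hardest step shows that increasing sequences of strict decompositions have
limits. Kaplan, Lavi and Shelah \cite{KLS} reorganized the argument around
self-solvable decompositions and extended it to finite diagrams. In
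\cite{Sh950}, a much longer analysis of decompositions gives the conjecture
for $\lambda=\lambda^{<\lambda}>|T|+\beth_\omega$. So only our proof is new,
and it does not reach all the cardinals of \cite{Sh950}.

The saving comes from comparing only tuples that lie \emph{inside} the smaller
model $M$. We do not ask that one type of an outside tuple $d$ imply
another. We ask only that the type of a tuple from $M$ over suitable
parameters from $M$ determine its type over $d$. This weaker demand is met by
a maximality argument of a few lines (\ref{compress}), so the non-splitting
part is never constructed. It also suffices at limit stages, where
compactness does the work (\ref{conj}).

Several ingredients have earlier sources. Our cubes are a variant of
Guingona's good configurations \cite[3.2--3.4]{Gu}, which go back to
\cite[\S2]{Sh900}. The difference is that our cubes lie in $M$, and we
maximize the size attained over \emph{every} small subset of $M$.
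Interpolation is related to the honest definitions of Chernikov and Simon
\cite{CS}, and to the solutions of \cite{Sh950,KLS}. Weak compactness was used
to construct decompositions in \cite[\S3C]{Sh950}. The plan of
\S\S2--3, namely to classify tuples up to conjugacy by their diagrams and then
go back and forth, is that of \cite[\S4]{Sh900} and \cite{KLS}. It rests on
the uniqueness argument for homogeneous models of Keisler and Morley
\cite{KM}. We use none of these results in the proof of \ref{main}.

\begin{context}
$T$ is complete and dependent, $|T|\ge\aleph_0$, and all models are
elementary submodels of a monster model $\gC$. We fix
$\lambda=\lambda^{<\lambda}>|T|$, so $\lambda$ is regular. A set or tuple is
\emph{small} if its cardinality is less than $\lambda$. The letter $M$ denotes
a saturated model of cardinality $\lambda$.
\end{context}

\begin{notation}
1) Tuples are indexed by ordinals, $\lgt(a)$ is the length of $a$, and $ab$
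is the concatenation. We write $a\equiv_A a'$ for $\tp(a/A)=\tp(a'/A)$,
omitting $A$ when it is empty.

\noindent
2) $G$ is the group of automorphisms of $\gC$ that map $M$ onto $M$. Tuples
$b,b'$ are \emph{conjugate} over $M$, written $b\sim b'$, if $g(b)=b'$ for
some $g\in G$.
\end{notation}

We use large cardinals only in \ref{dense} and \ref{count}, through the
following standard fact (see \cite[Ch.~9, 10]{J}).

\begin{fact}
Every measurable cardinal is weakly compact. If $\lambda$ is weakly compact,
then it is strongly inaccessible, and every tree of height $\lambda$ whose
levels are small has a branch of length $\lambda$.
\end{fact}

\section{Cubes and interpolation}

\begin{definition}
Let $\varphi(x,d)$ be a formula with $x$ finite. A \emph{$k$-cube} for
$\varphi(x,d)$ over $A$ is a sequence $e=\langle e_{i,t}:i<k,\ t<2\rangle$ of
tuples from $M$ such that:
\begin{enumerate}
\item[(a)] $\models\varphi(e_{i,1},d)\wedge\neg\varphi(e_{i,0},d)$ for all
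$i<k$;
\item[(b)] the tuples $e_\eta=\langle e_{i,\eta(i)}:i<k\rangle$, for
$\eta\in{}^k2$, all have the same type over $A$.
\end{enumerate}
We write $e_{\bar0}$ for $\langle e_{i,0}:i<k\rangle$.
\end{definition}

The point of the next claim is that $\gamma$ does not depend on $A$.

\begin{claim}\label{compress}
\underline{The Compression Claim}
For every small tuple $d$ there is $\gamma<\lambda$ such that for every small
$A\subseteq M$, some $e\in{}^\gamma M$ satisfies
\[
a\equiv_e a'\ \Rightarrow\ a\equiv_d a'
\qquad\text{for all finite tuples $a$ from $A$ and $a'$ from $M$.}
\]
\end{claim}

\begin{proof}
Fix a formula $\varphi(x,d)$. If $e$ is a $k$-cube for it, then $\varphi$
shatters $e_{0,0},\dots,e_{k-1,0}$. Indeed, an automorphism taking $e_\eta$ to
$e_{\bar0}$ takes $d$ to a tuple $d_\eta$ such that
$\models\varphi(e_{i,0},d_\eta)$ iff $\eta(i)=1$. So the sizes of cubes are
bounded. The empty sequence is a $0$-cube over any set. Hence there is a
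largest $k$ such that $k$-cubes exist over every small subset of $M$. Choose a
small $B\subseteq M$ over which there is no $(k+1)$-cube.

Given a small $A\subseteq M$, let $e$ be a $k$-cube over $A\cup B$. Then:
\begin{enumerate}
\item[$(*)$] if $a$ is from $A$, $a'$ is from $M$ and $a\equiv_{Be}a'$, then
$\models\varphi(a,d)\leftrightarrow\varphi(a',d)$.
\end{enumerate}
[Why? For every $\eta\in{}^k2$ we have
\[
e_\eta a'\ \equiv_B\ e_\eta a\ \equiv_B\ e_{\bar0}\,a,
\]
first because $a\equiv_{Be}a'$, and then because $e$ is a cube over $Ba$. So
if $\varphi(x,d)$ separated $a$ from $a'$, then adding this pair to $e$ in the
appropriate order would give a $(k+1)$-cube over $B$.]

Now concatenate, over all formulas $\varphi(x,d)$, a fixed enumeration of the
set $B$ and the cube $e$ chosen for that formula. The length of the result
does not depend on $A$. It is less than $\lambda$, because $\lambda$ is
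regular and there are fewer than $\lambda$ formulas.
\end{proof}

\begin{remark}
Consider the formula $x<d$ in a dense linear order, with $d\notin M$. If both
sides of the cut of $d$ have cofinality $\lambda$, then $k=1$, and a cube over
$A$ is the pair of endpoints of an interval around $d$ that misses $A$. If one
side has small cofinality, then $k=0$ and $B$ can be any small set
approaching the cut from that side.
\end{remark}

\begin{definition}\label{interp}
For small tuples $d,b$ we write $d\sqsubset b$ when $d$ is an initial segment
of $b$, and for every small $A\subseteq M$ there is a small $E\subseteq M$
such that, for finite tuples $a,a'$:
\begin{enumerate}
\item[(a)] if $a,a'$ are from $A$ and $a\equiv_b a'$, then $a\equiv_E a'$;
\item[(b)] if $a$ is from $A$, $a'$ is from $M$ and $a\equiv_E a'$, then
$a\equiv_d a'$.
\end{enumerate}
We call $E$ an \emph{interpolant} for $d\sqsubset b$ on $A$.
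\end{definition}

Clearly $G$ preserves $\sqsubset$, and $d\sqsubset b$ remains true when $d$
is replaced by an initial segment.

\begin{claim}\label{dense}
\textup{[$\lambda$ weakly compact]} For every small tuple $d$ there is a small
tuple $b$ with $d\sqsubset b$.
\end{claim}

\begin{proof}
Write $M$ as an increasing union of small sets $A_\alpha$, $\alpha<\lambda$.
Let $e_\alpha\in{}^\gamma M$ be given by \ref{compress} for $d$ and
$A_\alpha$. Consider the tree, ordered by restriction, whose $\alpha$-th level
is
\[
\{\tp(e_\beta/A_\alpha):\alpha\le\beta<\lambda\}.
\]
Its levels are small since $\lambda$ is inaccessible, so it has a branch of
length $\lambda$. Let $e$ realize the union of this branch, and put $b=de$.

Given a small $A\subseteq M$, choose $\alpha$ with $A\subseteq A_\alpha$, and
then $\beta\ge\alpha$ with $e_\beta\equiv_{A_\alpha}e$. The range of $e_\beta$
is an interpolant on $A$. Clause (b) holds by the choice of $e_\beta$. For
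clause (a), if $a,a'$ are from $A$ and $a\equiv_b a'$, then
$ae_\beta\equiv ae\equiv a'e\equiv a'e_\beta$.
\end{proof}

\section{Conjugacy}

\begin{definition}
1) The \emph{diagram} of a small tuple $b$ is
\[
D(b)=\{\tp(ab/\emptyset):a\text{ is a finite tuple from }M\}.
\]
We regard $\lgt(b)$ as part of $D(b)$. Conjugate tuples have the same diagram.

\noindent
2) A \emph{tower} is a sequence $\langle b_i:i<\delta\rangle$ of small tuples,
with $\delta<\lambda$ a limit ordinal, such that each $b_i$ is an initial
segment of the later ones and $b_i\sqsubset b_{i+1}$.
\end{definition}

\begin{theorem}\label{conj}
\underline{The Conjugacy Theorem}
Let $\langle b_i:i<\delta\rangle$ and $\langle b'_i:i<\delta\rangle$ be towers
with unions $b$ and $b'$. If $D(b_i)=D(b'_i)$ for all $i<\delta$, then
$b\sim b'$.
\end{theorem}

\begin{proof}
The hypothesis gives $b\equiv b'$. It suffices to prove:
\begin{enumerate}
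\item[$\odot$] if $a,a'$ are small tuples from $M$ with $ab\equiv a'b'$, and
$u\in M$, then $uab\equiv wa'b'$ for some $w\in M$.
\end{enumerate}
Indeed, going back and forth $\lambda$ times with $\odot$ and its symmetric
version, we get enumerations $m,m'$ of $M$ with $mb\equiv m'b'$. An
automorphism of $\gC$ taking $mb$ to $m'b'$ belongs to $G$.

To prove $\odot$, let $s,t$ range over the finite subsets of $\lgt(a)$, and
write $a_s,a'_s$ for the corresponding subtuples.

\medskip\noindent
\underline{Step 1}: For all $s$ and $i<\delta$ there is $w_{s,i}\in M$ with
$w_{s,i}\,a'_s\,b'_i\equiv u\,a_s\,b_i$.

As $D(b_{i+1})=D(b'_{i+1})$, there is $u^*a^*$ from $M$ with
$u^*a^*b'_{i+1}\equiv u\,a_s\,b_{i+1}$. In particular
$a^*\equiv_{b'_{i+1}}a'_s$. Let $E$ be an interpolant for
$b'_i\sqsubset b'_{i+1}$ on the set of entries of $u^*a^*a'_s$. By
\ref{interp}(a) we have $a^*\equiv_E a'_s$, so saturation gives $w_{s,i}\in M$
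with $u^*a^*\equiv_E w_{s,i}\,a'_s$. By \ref{interp}(b),
\[
w_{s,i}\,a'_s\,b'_i\equiv u^*a^*b'_i\equiv u\,a_s\,b_i.
\]

\noindent
\underline{Step 2}: One element $w$ works for all $s$ and $i$.

Let $A$ consist of the entries of $a'$ and all the $w_{s,i}$. This set is
small. For $i<\delta$ let $E_i$ be an interpolant for
$b'_i\sqsubset b'_{i+1}$ on $A$, and put
\[
p_{s,i}=\tp(w_{s,i+1}/E_i\,a'_s).
\]
If $s\subseteq t$ and $i\le j<\delta$, then by Step 1
\[
w_{t,j+1}\,a'_s\,b'_{i+1}\equiv u\,a_s\,b_{i+1}
\equiv w_{s,i+1}\,a'_s\,b'_{i+1},
\]
so $w_{t,j+1}$ realizes $p_{s,i}$ by \ref{interp}(a). Thus any finitely many
of the $p_{s,i}$ have a common realization. Their union is a type over a small
subset of $M$, so some $w\in M$ realizes it. By \ref{interp}(b),
\[
w\,a'_s\,b'_i\equiv w_{s,i+1}\,a'_s\,b'_i\equiv u\,a_s\,b_i
\]
for all $s$ and $i$. Hence $wa'b'\equiv uab$.
\end{proof}

\begin{conclusion}\label{count}
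\textup{[$\lambda$ weakly compact]} There are at most $\lambda$ conjugacy
classes of small tuples.
\end{conclusion}

\begin{proof}
By \ref{dense}, every small tuple $d$ is the first term of a tower
$\langle b_n:n<\omega\rangle$. By \ref{conj}, the sequence
$\langle D(b_n):n<\omega\rangle$ determines the conjugacy class of $d$. Tuples
of a given length $\gamma<\lambda$ have at most
$2^{2^{|T|+|\gamma|}}<\lambda$ diagrams. So there are at most
$\lambda^{\aleph_0}=\lambda$ such sequences.
\end{proof}

\section{The generic pair}

In this section we assume the conclusions of \ref{dense} and \ref{count}. No
further use is made of weak compactness.

\begin{definition}
Let $M\prec N\prec N'$ be models of cardinality $\lambda$, with $M$ saturated.

\noindent
1) $N'$ \emph{serves} $(N,M)$ if for all small tuples $b$ from $N$ and $c$
from $\gC$, there is $c'$ from $N'$ such that $bc$ and $bc'$ are conjugate
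over $M$.

\noindent
2) The pair $(N,M)$ is \emph{full} if $N$ serves $(N,M)$.
\end{definition}

\begin{theorem}\label{unique}
Any two full pairs are isomorphic.
\end{theorem}

\begin{proof}
Saturated models of cardinality $\lambda$ are isomorphic. So, after applying
an automorphism of $\gC$, we may take the pairs to be $(N_1,M)$ and $(N_2,M)$.
Let $\langle(\ell_i,v_i):i<\lambda\rangle$ list all $(\ell,v)$ with
$\ell\in\{1,2\}$ and $v\in N_\ell$. By induction on $i<\lambda$ we choose
small tuples $b^\ell_i$ from $N_\ell$, increasing and continuous in $i$, such
that
\[
b^1_i\sim b^2_i,\qquad b^\ell_i\sqsubset b^\ell_{i+1}\quad(\ell=1,2),
\qquad v_i\text{ occurs in }b^{\ell_i}_{i+1}.
\]
We start with the empty tuples. At a limit stage the unions are conjugate by
\ref{conj}.

At stage $i+1$ we may assume by symmetry that $\ell_i=1$. By \ref{dense} there
is $c$ with $b^1_iv_i\sqsubset b^1_iv_ic$. Since $(N_1,M)$ is full and $G$
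preserves $\sqsubset$, we can take $c$ from $N_1$. Put
$b^1_{i+1}=b^1_iv_ic$, and choose $g\in G$ with $g(b^1_i)=b^2_i$. Since
$(N_2,M)$ is full, $g(b^1_{i+1})$ is conjugate to a tuple $b^2_{i+1}$ from
$N_2$ that extends $b^2_i$. We have $b^1_i\sqsubset b^1_{i+1}$, and hence by
conjugacy $b^2_i\sqsubset b^2_{i+1}$.

The union of the maps $b^1_i\mapsto b^2_i$ is an isomorphism from $N_1$ onto
$N_2$. Each of these maps is the restriction of a member of $G$, so the
isomorphism takes $M$ onto $M$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $M\prec N$ have cardinality $\lambda$, with $M$ saturated. There are
$\lambda$ small tuples $b$ from $N$. For each of them, the tuples $bc$ fall
into at most $\lambda$ conjugacy classes, by \ref{count}. So $\lambda$
witnesses $c'$ are enough to serve $(N,M)$. We can therefore let
$\bF(\langle M_\alpha:\alpha\le\beta\rangle)$ be a saturated elementary
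extension of $M_\beta$ of cardinality $\lambda$ that serves
$(M_\beta,M_\alpha)$ for every $\alpha\le\beta$ with $M_\alpha$ saturated.

Now let $\langle M_\alpha:\alpha<\lambda^+\rangle$ be as in the theorem. Since
(a) implies (b), we assume (b). An elementary embedding over $M_\beta$
preserves types over $M_\beta$, so it takes witnesses to witnesses. Hence for
every $\beta<\lambda^+$ there is $h(\beta)\in(\beta,\lambda^+)$ such that:
\begin{enumerate}
\item[$\bullet$] $M_{h(\beta)}$ realizes all $1$-types over small subsets of
$M_\beta$;
\item[$\bullet$] $M_{h(\beta)}$ serves $(M_\beta,M_\alpha)$ for every
$\alpha\le\beta$ with $M_\alpha$ saturated.
\end{enumerate}
(Apply (b) at some ordinal $\ge\beta$.) Let $C$ be the club of limit ordinals
closed under $h$, and let $\delta\in C$ have cofinality $\lambda$. Every small
subset of $M_\delta$ is contained in $M_\beta$ for all large enough
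$\beta<\delta$. So $M_\delta$ is saturated, and $(M_\delta,M_\alpha)$ is full
whenever $\alpha<\delta$ and $M_\alpha$ is saturated.

Applying this to a chain built by iterating $\bF$ shows that a full pair
$(N_*,M_*)$ exists. By \ref{unique}, every full pair is isomorphic to it.
\end{proof}

\begin{remark}
The formulation in \cite[4.20(1)]{Sh900} compares two pairs with the same
larger model $M_\delta$, where $\delta$ may have any cofinality and the union
of the chain is saturated. To cover this, choose for any two saturated
$M_\alpha,M_\beta$ an automorphism of the union taking $M_\alpha$ onto
$M_\beta$. Then shrink $C$ so that for $\delta\in C$ the automorphisms chosen
for $\alpha,\beta<\delta$ map $M_\delta$ onto itself.
\end{remark}

\section{Good triples}

The proof of \ref{main} is complete. In \cite{Sh900} the theorem is stated
under the hypothesis that $(\lambda,\lambda,<\lambda)$ is \emph{$T$-good}
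\cite[4.10]{Sh900}, and this hypothesis is verified for measurable $\lambda$.
We show that our argument also applies under it.

Besides the dependence of $T$ and $\lambda=\lambda^{<\lambda}>|T|$, we need
only the following part of goodness. Every small tuple is an initial segment
of a small tuple $d$ for which there are a small $B\subseteq M$, a small tuple
$c$ and a complete type $r$ over $B$ such that:
\begin{enumerate}
\item[$(\alpha)$] $\tp(c/M)$ does not split over $B$, that is,
$a\equiv_Ba'$ implies $a\equiv_{Bc}a'$ for tuples $a,a'$ from $M$;
\item[$(\beta)$] for every small $A$ with $B\subseteq A\subseteq M$ there is
$c'd'$ from $M$ such that $c'd'\equiv_Acd$, the tuple $c'd'cd$ realizes $r$,
and $\tp(d/cd')\vdash\tp(d/cA)$.
\end{enumerate}
To read this off from the definition of a strict decomposition
$\langle(c_n,d_n):n<\omega\rangle$ in \cite[3.5]{Sh900}, take $cd=c_0d_0$ and
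$r=\tp(c_0d_0c_1d_1/B)$. Clause (c) there is $(\alpha)$. Clause (f) gives
$c'd'$ from $M$ with $c'd'c_0d_0\equiv_Ac_0d_0c_1d_1$, and then clause (e)
gives $(\beta)$.

\begin{claim}
Under this hypothesis the conclusions of \ref{dense} and \ref{count} hold,
and hence so does that of \ref{main}.
\end{claim}

\begin{proof}
Let $d$ and $d^\dagger$ both be as above, with the same $B,c,r$. Let $A$ and
$c'd'$ be as in $(\beta)$ for $d$. Let $c''d''$ be from $M$, with
$c''d''cd^\dagger$ realizing $r$. Then:
\begin{enumerate}
\item[$(*)$] if $a$ is from $A$, $a^\dagger$ is from $M$ and
$ad'\equiv_Ba^\dagger d''$, then $ad\equiv_{Bc}a^\dagger d^\dagger$.
\end{enumerate}
[Why? By $(\alpha)$ some automorphism $f$ over $Bc$ takes $a^\dagger d''$ to
$ad'$. The type $r$ gives $d''d^\dagger\equiv_{Bc}d'd$, so
$f(d^\dagger)\equiv_{cd'}d$. By $(\beta)$, $f(d^\dagger)\equiv_{cA}d$.]

Fix an enumeration of $B$ and put $b=dcB$ and $b^\dagger=d^\dagger cB$. First
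take $d^\dagger=d$ and $c''d''=c'd'$. Then $E=Bc'd'$ is an interpolant for
$b\sqsubset b$ on $A$: clause (a) holds as $c'd'\equiv_Acd$, and clause (b)
holds by $(*)$. This proves the conclusion of \ref{dense}.

For general $d^\dagger$ we have $d'\equiv_Bd''$, so by saturation every finite
$a$ from $A$ has a partner $a^\dagger$ as in $(*)$. Varying $A$ and using
symmetry, we get $D(b)=D(b^\dagger)$. By \ref{conj}, applied to constant
towers, $b\sim b^\dagger$. Two tuples $c$ with the same type over $M$ are
conjugate by an automorphism fixing $M$ pointwise. So the conjugacy class of
$d$ is determined by $B$, $\tp(c/M)$ and $r$.

For dependent $T$, at most $2^{|B|+|T|+|\gamma|}$ types of $\gamma$-tuples
over $M$ do not split over $B$ \cite[5.26]{Sh783}. As
$\lambda^{<\lambda}=\lambda$, there are at most $\lambda$ choices for these
data. This proves the conclusion of \ref{count}.
\end{proof}

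\end{document}
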